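\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\nx}{\mathsf{next}}
\newcommand{\col}{\mathsf{col}}

\title{Splitting Letters Makes Lex-parse and the BWT\\ Optimal and Robust}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The size $v$ of lex-parse and the number $r$ of runs in the Burrows--Wheeler transform can exceed the size $b$ of the smallest bidirectional macro scheme by an unbounded factor, and one edit can multiply them by $\Omega(\log n)$.
We show that both defects disappear if letters may be split into copies before the suffixes are sorted.
Every text is the letter-to-letter image of a text with $r\le 3b$, and three copies of each letter suffice to obtain $v\le 9b$ under any alphabet ordering.
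Without splitting, we show that no ordered parsing approximates $b$ within $o(\log n)$.
The least number of runs obtainable by splitting is therefore $\Theta(b)$, and we prove that one edit changes it by at most $7$.
It follows that the open problems of polylogarithmic random access in $O(r)$, $O(v)$ and $O(b)$ space are equivalent.
We also give a polynomial-time Lempel--Ziv compressor with constant additive sensitivity that uses at most three times as many phrases as LZ77, which is the best possible factor.
\end{abstract}

\section{Introduction}
Compressors for repetitive texts come in two families.
The first replaces substrings by pointers to other occurrences.
It includes LZ77, whose number of phrases is denoted by $z$, and grammar compression.
Its most general member is the bidirectional macro scheme~\cite{SS82}, whose smallest size is denoted by $b$.
The second family sorts the suffixes of the text.
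It includes the Burrows--Wheeler transform (BWT)~\cite{BW94}, with $r$ runs, and lex-parse~\cite{NOP21}, with $v$ phrases.
The first family can simulate the second, since $b\le v\le 2r$~\cite{NOP21}.
The converse fails: on texts of length $n$, the ratio $v/z$ can be $\Omega(\log n)$~\cite{SF26} and the ratio $r/z$ can be $\Omega(\log^2 n)$~\cite{KK22}.

Suffix sorting is also fragile.
The \emph{sensitivity}~\cite{AFI23} of a measure is the largest increase, as a ratio or as a difference, that one edit can cause.
Nakashima et al.~\cite{NKFIB24} proved that an edit, or a change of the alphabet ordering, can multiply $v$ by $\Theta(\log n)$.
An edit can likewise multiply $r$ by $\Omega(\log n)$~\cite{GILRSU23}.
The measures $b$ and $z$ change only by a constant factor, but their additive sensitivities are $\Omega(\sqrt n)$~\cite{AFI23} and $\Theta(n^{2/3})$~\cite{FSNI25}, respectively.
The substring complexity $\delta$ changes by at most one~\cite{AFI23}, but $O(\delta)$ words do not suffice to store a text~\cite{KNP23}.

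These results raise the question of whether suffix sorting is inherently weaker than copying, or whether it merely depends on a good choice of order.
We answer it by allowing one more choice.
A \emph{refinement} of a text replaces each occurrence of a letter by one of several copies of that letter, and orders the copies.
The original text is recovered by forgetting which copy was used.
Refinement never helps a compressor that minimizes the number of pointers, because it can only destroy repetitions.
We show that it gives suffix sorting the full power of bidirectional schemes.

Our contributions are as follows.
\begin{enumerate}
\item Every text has a refinement with $r\le 3b$.
Under any alphabet ordering, it also has a refinement with three copies of each letter and $v\le 9b$ (Theorem~\ref{thm:main}).
Both are computed in polynomial time from a given scheme.
For instance, the LZ77 parse yields a BWT with at most $3z$ runs.
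\item The least number $\rho$ of runs over all refinements satisfies $b/2\le\rho\le 3b$ and has additive sensitivity at most $7$.
It also grows by only a constant when a block of any length is deleted, moved or copied (Theorem~\ref{thm:edit}).
Hence $b$ is monotone under taking substrings up to a constant factor, which is false for $z$~\cite{SF26}.
\item A polynomial-time compressor outputs a Lempel--Ziv parse with at most $3z$ phrases and has additive sensitivity at most $7$.
The factor $3$ is optimal (Theorem~\ref{thm:lz}).
\item Polylogarithmic random access is possible in $O(r)$ words if and only if it is possible in $O(v)$ words, and if and only if it is possible in $O(b)$ words (Theorem~\ref{thm:access}).
A solution for the BWT, even over four letters, would thus solve the long-standing problem for LZ77~\cite{BG26,DK26}.
\item Splitting is necessary.
There are binary texts with $b=O(1)$ on which every extensible order, even one chosen for the text, needs $\Omega(\log n)$ phrases (Theorem~\ref{thm:lower}).
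This covers LZ77 and lex-parse under every alphabet ordering.
\end{enumerate}
We do not compute an optimal refinement in polynomial time; doing so would approximate $b$ within a constant factor.
We also leave open whether the equivalent access problems have a solution, and whether two copies of each letter suffice for lex-parse.

\vspace*{0.25cm}
\noindent{\bf Related work.}
Earlier attempts to shrink the BWT reorder the alphabet, globally~\cite{BGT20} or by context~\cite{GMRRS23}, and keep the letters intact.
The simulation $b\le 2r$ of Navarro et al.~\cite{NOP21} goes from a suffix-based measure to a copy-based representation, and so does the recent encoding of Shibata and Bannai~\cite{SB26} by substring equations.
Theorem~\ref{thm:main} goes in the opposite direction.

Several of our tools have precedents.
Ferenczi and Zamboni~\cite{FZ13} identified the words with one BWT run per letter with the orbits of discrete interval exchanges, and Lemma~\ref{lem:runs} is a form of their correspondence.
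The counting in Lemma~\ref{lem:preorder} and Theorem~\ref{thm:edit} follows the classical argument that first-return maps of interval exchanges have few discontinuities~\cite{Keane75}.
A continuous relative of our walk around a forest is the passage from systems of partial isometries to interval exchanges in~\cite{DS17}.
Lemma~\ref{lem:balance} adapts the balancing argument of Nishimoto and Tabei~\cite{NT21}.
Bathie et al.~\cite{BHLZ26} showed that $k$ substitutions leave at most $3z+O(k)$ LZ77 phrases (see also~\cite{Inenaga26}).
This implies that a function close to $z$ with constant additive sensitivity exists, and Theorem~\ref{thm:lz} gives one that can be computed efficiently.

\section{Preliminaries}

\subsection*{Strings}
A \emph{text} is a string $T[1..n]$ over an ordered alphabet whose last letter $\$$ is the smallest letter and occurs only once.
A text is \emph{binary} if it has two letters besides $\$$.
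The suffix starting at position $x$ is $T[x..]$.
An \emph{edit} substitutes, deletes or inserts one letter before the final $\$$.

\subsection*{Bidirectional schemes}
A \emph{scheme} for $T$ partitions $[1..n]$ into intervals $P_1,\dots,P_t$, called \emph{phrases} and numbered from left to right.
An \emph{explicit} phrase has length one and stores its letter.
A \emph{copy} phrase $P_j$ has a \emph{source} $Q_j=P_j-d_j\subseteq[1..n]$ that spells the same string, and the \emph{parent} of $x\in P_j$ is $x-d_j$.
We put $Q_j=\emptyset$ for explicit phrases.
The parent relation must be acyclic.
It then defines a forest whose roots are the explicit phrases, and all positions of one tree carry the same letter.

The least number of phrases in a scheme is $b(T)$.
An \emph{LZ parse} is a scheme in which every $d_j$ is positive.
The least number of phrases in an LZ parse is $z(T)\ge b(T)$, and the greedy LZ77 parse attains it.

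\subsection*{Lex-parse and the BWT}
Sort the suffixes of $T$ lexicographically.
The BWT lists the letter preceding each suffix in this order, with $\$$ preceding $T[1..]$.
Its number of maximal runs of equal letters is $r(T)$.

Lex-parse is built from left to right.
The phrase starting at $x$ is the longest common prefix of $T[x..]$ and the suffix just before it in sorted order.
If there is no such suffix, or the common prefix is empty, the phrase is explicit.
The number of phrases is $v(T)$.

\begin{lemma}[\cite{NOP21}]\label{lem:greedy}
For every text, $b(T)\le v(T)\le 2r(T)$.
Moreover, suppose that a scheme has $t$ phrases, and that the suffix starting at each source is smaller than the suffix starting at its phrase.
Then $v(T)\le t$.
\end{lemma}

The second statement holds because a lex-parse phrase that starts inside a phrase of such a scheme reaches at least the end of that phrase.

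\subsection*{Refinements}
A text $S$ of length $n$ is a \emph{refinement} of $T$ if some map $\pi$ on letters satisfies $\pi(S[x])=T[x]$ for all $x$.
We define
\[
\rho(T)=\min\{r(S)\mid S\text{ is a refinement of }T\}.
\]
This measure does not depend on the ordering of the letters other than $\$$.
The runs of the BWT of $S$ and the table of $\pi$ store $T$ in $O(r(S))$ words.

A \emph{$3$-coloring} of $T$ is a refinement of the form $S[x]=(T[x],\col(x))$ with $\col(x)\in\{0,1,2\}$.
Its letters are compared first by the letter of $T$ and then by the color.
Every scheme for a refinement $S$ is a scheme for $T$, so Lemma~\ref{lem:greedy} gives
\begin{equation}\label{eq:easy}
b(T)\le v(S)\le 2r(S).
\end{equation}

\section{Upper bounds for refinements}
We show that \eqref{eq:easy} can be reversed up to constant factors.

\begin{theorem}\label{thm:main}
Let $T$ be a text over any ordered alphabet that has a scheme with $t$ phrases.
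\begin{enumerate}
\item[(a)] $T$ has a refinement $S$ with $r(S)\le 3t$, in whose BWT every letter forms a single run.
\item[(b)] $T$ has a $3$-coloring $S'$ with $v(S')\le 9t$.
\end{enumerate}
Both can be computed from the scheme in time polynomial in $n$.
In particular, $b(T)/2\le\rho(T)\le 3b(T)$.
\end{theorem}

We first choose an order on the positions and then choose letters that fit it.
An \emph{arrangement} of $T$ is a linear order on $[1..n]$ in which $n$ comes first.
It is \emph{sorted} if the letters of $T$ are nondecreasing along it.
We write $\nx(x)$ for the successor of $x$ in the arrangement.
A position $x$ is \emph{regular} if it has a successor and
\[
T[x]=T[\nx(x)]\qquad\text{and}\qquad \nx(x+1)=\nx(x)+1.
\]
Every other position is a \emph{break}.
The position $n$ and the last position of the arrangement are always breaks.

\subsection*{From a scheme to an arrangement}
The following lemma is the key step.

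\begin{lemma}\label{lem:preorder}
If $T$ has a scheme with $t$ phrases, then it has a sorted arrangement with at most $3t$ breaks.
\end{lemma}
\begin{proof}
In the forest of the scheme, the children of $y$ are the positions $y+d_j$ with $y\in Q_j$.
Order these children by $j$, order the trees by their letters, and take the preorder of the resulting forest.
The position $n$ forms the first tree by itself, so this is a sorted arrangement.

We describe the depth-first traversal by states $(y,j)$ with $1\le y\le n$ and $0\le j\le t$.
The state $(y,j)$ means that we are at $y$ and have finished its children in $P_1,\dots,P_j$.
The transitions are
\[
(y,j)\longmapsto
\begin{cases}
(y+d_{j+1},\,0) & \text{if $j<t$ and $y\in Q_{j+1}$,}\\
(y,\,j+1) & \text{if $j<t$ and $y\notin Q_{j+1}$,}\\
(y-d_i,\,i) & \text{if $j=t$ and $y$ lies in the copy phrase $P_i$.}
\end{cases}
\]
If $y$ is a root, then $(y,t)$ is followed by $(y',0)$ for the next root $y'$, if there is one.
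The traversal visits every state exactly once, and it visits the states $(x,0)$ in preorder.

Call $(y,j)$ \emph{critical} in the following two cases:
\begin{itemize}
\item $j<t$ and exactly one of $y$ and $y+1$ lies in $Q_{j+1}$;
\item $j=t$ and $y$ is the last position of its phrase.
\end{itemize}
There are at most $2t$ states of the first kind and exactly $t$ of the second.
Suppose that $y<n$ and $(y,j)$ is not critical.
Then the same one of the three rules, with the same shift, applies to $(y,j)$ and $(y+1,j)$.
Hence they are followed by two states of the form $(y',j')$ and $(y'+1,j')$, and $y'$ lies in the tree of $y$.

The \emph{segment} of a position $x$ consists of the states from $(x,0)$ up to, but excluding, the next state with second coordinate $0$.
The segments partition the traversal, so at most $3t$ of them contain a critical state.
Suppose that the segment of $x$ contains none.
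Then $x<n$, because the segment of $n$ contains $(n,t)$.
By induction, the traversals from $(x,0)$ and from $(x+1,0)$ proceed in parallel until they reach two states $(x',0)$ and $(x'+1,0)$ with $x'$ in the tree of $x$.
Thus $\nx(x)=x'$, $\nx(x+1)=x'+1$ and $T[x]=T[x']$, so $x$ is regular.
\end{proof}

\subsection*{From an arrangement to a BWT}

\begin{lemma}\label{lem:runs}
An arrangement with $m$ breaks is the suffix order of a refinement with $m$ letters, each of which forms one run in the BWT.
Moreover, $\rho(T)$ is the least number of breaks in an arrangement of $T$.
\end{lemma}
\begin{proof}
Cut the arrangement after every break.
This gives $m$ \emph{blocks}, the first of which is $\{n\}$, and $T$ is constant on each block.
Give each block its own letter, order these letters as the blocks, and let $S$ be the resulting refinement.

If $x_1,\dots,x_s$ is a block other than $\{n\}$, then $x_1,\dots,x_{s-1}$ are regular.
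Hence $x_1+1,\dots,x_s+1$ are consecutive in the arrangement, in this order.
Now let $x$ precede $y$.
If they lie in different blocks, then $S[x]<S[y]$.
Otherwise $S[x]=S[y]$ and $x+1$ precedes $y+1$, and we repeat the argument.
The positions increase, so the first case eventually occurs, and $S[x..]$ is smaller than $S[y..]$.
Thus the arrangement is the suffix order of $S$.
The suffixes preceded by the letter of the block above start at $x_1+1,\dots,x_s+1$, so this letter forms one run.

Conversely, take the suffix order of any refinement $S$.
It has $n-r(S)$ pairs of consecutive suffixes $S[y..]$ and $S[y'..]$ that are preceded by the same letter.
For each such pair, $S[y-1..]$ and $S[y'-1..]$ are consecutive as well, so $y-1$ is regular.
Hence there are at most $r(S)$ breaks.
\end{proof}

Lemmas~\ref{lem:preorder} and~\ref{lem:runs} prove Theorem~\ref{thm:main}(a).
They also have a dynamical meaning.
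Let $\Psi$ send the rank of $x$ in the arrangement to the rank of $x+1$, and the rank of $n$ to the rank of $1$.
Then $\Psi$ is a cyclic permutation that translates each block, that is, a discrete interval exchange.
The text is read off by following its orbit and reporting the letter of each block visited.
Thus every text with a small scheme is the coding of an exchange of few intervals, just as a Fibonacci word is the coding of a rotation.

\subsection*{Three colors for lex-parse}
For lex-parse we need not reproduce the whole arrangement.
By Lemma~\ref{lem:greedy}, it is enough to make each source compare correctly with its phrase.

Fix an arrangement and a set $C$ of positions.
Call $y\in C$ \emph{bound} if $y>1$ and $y-1\notin C$, and \emph{free} otherwise.
List the elements of $C$ in the order of the arrangement.
A \emph{group} is a maximal nonempty run of bound elements in this list.

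\begin{lemma}\label{lem:balance}
If the arrangement has $m$ breaks, then some set $C$ containing all breaks has at most $2m$ elements, at most $m$ bound elements, and no group with more than two elements.
\end{lemma}
\begin{proof}
Start with the set of breaks.
While some group has at least three elements, choose an element $y$ of that group other than its first and last, and add $y-1$ to $C$.

This step makes $y$ free and changes the status of no other old element.
Hence the number of bound elements does not increase, and there are never more than $m$ groups.
Freeing $y$ splits its group into two nonempty groups.
Inserting $y-1$ into the list cannot reduce the number of groups, whether $y-1$ is bound or free.
Every step therefore increases the number of groups, so there are at most $m$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take a sorted arrangement with $m\le 3t$ breaks from Lemma~\ref{lem:preorder}, and the set $C$ from Lemma~\ref{lem:balance}.
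Define $\col(n)=0$ and
\[
\col(\nx(y))=
\begin{cases}
\col(y) & \text{if $y\notin C$,}\\
\col(y)+1 & \text{if $y$ is bound,}\\
0 & \text{if $y$ is free.}
\end{cases}
\]
Groups have at most two elements, so this defines a $3$-coloring $S'$.

For each bound $y$, let $[x..y-1]$ be the maximal interval outside $C$ that ends at $y-1$.
Since $n\in C$, these intervals partition $[1..n]\setminus C$.
All their positions are regular, so $\nx$ is a translation on $[x..y]$.
On $[x..y-1]$ it preserves both letters and colors.
At $y$ the color increases, and the letter of $T$ does not decrease because the arrangement is sorted.
Therefore $S'[x..]$ is smaller than $S'[\nx(x)..]$, and the two suffixes share a prefix of length $y-x$.

Make $\nx([x..y-1])$ a copy phrase with source $[x..y-1]$.
These phrases are disjoint, and they cover $n-|C|$ positions.
Make the remaining $|C|$ positions explicit.
Every parent precedes its child in the arrangement, so we obtain a scheme for $S'$ with at most $m+2m$ phrases.
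Lemma~\ref{lem:greedy} gives $v(S')\le 3m\le 9t$.
All the constructions of this section clearly take polynomial time.
\end{proof}

\section{Upper bounds for edit operations}

\subsection*{Sensitivity of the best refinement}
We bound the effect of a general operation that includes single edits as well as deleting, moving and copying blocks.

\begin{theorem}\label{thm:edit}
Let a text $U$ be a concatenation of $k$ substrings of $T$ and $\ell$ single letters, the last piece being a suffix of $T$.
Then $\rho(U)\le\rho(T)+3k+\ell$.
In particular, one edit changes $\rho$ by at most $7$.
\end{theorem}
\begin{proof}
Take an arrangement of $T$ with $\rho(T)$ breaks.
Let $I_1,\dots,I_k$ be the intervals of $T$ used in $U$, which we may assume to be nonempty.
Order all pairs $(y,j)\in[1..n]\times[1..k]$ first by the place of $y$ in the arrangement and then by $j$.
Call $(y,j)$ \emph{present} if $y\in I_j$.
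The present pairs correspond to the positions of $U$ inside the $k$ substrings.
List them in this order and append the $\ell$ other positions.
The final $\$$ of $U$ comes first, so this is an arrangement of $U$.

The \emph{segment} of a present pair $u$ consists of the pairs from $u$ up to, but excluding, the next present pair.
Call $u$ \emph{spoiled} if one of the following holds:
\begin{enumerate}
\item its segment contains $(y,k)$ for a break $y$ of $T$;
\item its segment contains $(\min I_j-1,\,j)$ for some $j$;
\item $u$ or the next present pair is $(\max I_j,\,j)$ for some $j$.
\end{enumerate}
The segments are disjoint, so at most $\rho(T)+k+2k$ pairs are spoiled.

Let $u=(x,i)$ be unspoiled.
The last position in the arrangement of $T$ is a break, so $u$ is followed by a present pair $u'=(x',i')$.
Since condition~1 fails, all positions from $x$ up to, but excluding, $x'$ in the arrangement are regular.
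Hence $T[x]=T[x']$, and adding one to the first coordinate maps the pairs from $u$ to $u'$ onto consecutive pairs.
Since condition~3 fails, the images of $u$ and $u'$ are present, and they are the positions that follow $u$ and $u'$ in the text $U$.
Since condition~2 fails, no image between them is present.
Thus $u$ is regular, and Lemma~\ref{lem:runs} gives the bound.

An edit is the case $k\le2$, $\ell\le1$, and its inverse is again an edit.
\end{proof}

Combining Theorems~\ref{thm:main} and~\ref{thm:edit} with \eqref{eq:easy} gives the following.

\begin{corollary}
In the setting of Theorem~\ref{thm:edit}, $b(U)\le 6b(T)+6k+2\ell$.
The least value of $v$ over all $3$-colorings changes by at most a constant factor under an edit, and by at most a factor of $9$ under a change of the alphabet ordering.
\end{corollary}

\subsection*{A robust compressor in polynomial time}
The ordered forest of Lemma~\ref{lem:preorder} also leads to a robust measure that is efficiently computable.

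\begin{theorem}\label{thm:lz}
A deterministic polynomial-time algorithm computes an LZ parse of $T$ with at most $3z(T)$ phrases, such that one edit of $T$ changes the number of phrases by at most $7$.
No algorithm that outputs LZ parses with bounded additive sensitivity achieves a factor smaller than $3$.
\end{theorem}

The \emph{load} of a position in an LZ parse is its number of children.

\begin{lemma}\label{lem:load}
Every text has an LZ parse with at most $3z(T)$ phrases in which every load is at most $2$.
\end{lemma}
\begin{proof}
Take the forest of the LZ77 parse, with children ordered by phrase number.
Let each first child keep its parent, and let every other child take its previous sibling as its new parent.
The new parent carries the same letter and lies to the left.
Each position now has at most two children, namely its old first child and its old next sibling.

To count phrases, process the copy phrases in order.
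Label each position by the last processed phrase whose source contains it, or by $0$ if there is none.
A \emph{boundary} is a pair of adjacent positions with different labels.
When $P_j$ is processed, the new parent of $y+d_j$, for $y\in Q_j$ with label $i$, is $y+d_i$, where $d_0=0$.
Hence it suffices to cut $P_j$ once for each boundary inside $Q_j$.
Relabeling $Q_j$ then removes all these boundaries and creates at most two.
In total we make at most $2z(T)$ cuts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lz}]
Consider the probability distributions on LZ parses of $T$ under which every position has expected load at most $2$.
Let $\lambda(T)$ be the least expected number of phrases of such a distribution.
By Lemma~\ref{lem:load},
\[
z(T)\le\lambda(T)\le\min\{3z(T),n\}.
\]
LZ parses are the paths from $0$ to $n$ in an acyclic multigraph with $O(n^3)$ edges, one for each possible phrase together with its source.
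Every unit flow in this graph decomposes into a distribution on paths, and the expected loads and the expected number of phrases are linear in the flow.
Thus $\lambda(T)$ is the value of a linear program of polynomial size.
The algorithm computes $\lambda(T)$ and cuts phrases of the LZ77 parse until there are exactly $\lceil\lambda(T)\rceil$ of them.

Let $U$ result from substituting or deleting $T[p]$, or from inserting a letter just before it.
Draw a parse of $T$ from an optimal distribution, and make $p$ and all its children explicit.
Each of these positions adds at most two phrases, so the expected increase is at most $6$.
Now no copy phrase and no source contains $p$.
We can therefore perform the edit and keep all copy phrases, adding one explicit phrase in the case of an insertion.
No load increases, and an inserted position has load $0$.
Hence $\lambda(U)\le\lambda(T)+7$.
The same holds with $T$ and $U$ exchanged, and rounding up preserves both inequalities.

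Finally, Akagi et al.~\cite{AFI23} construct pairs $T,U$ that differ by one substitution, with $z(T)\to\infty$ and $z(U)\ge(3-o(1))z(T)$.
(They call this variant LZSS with self-references.)
Any algorithm outputs at least $z(U)$ phrases on $U$.
If its additive sensitivity is bounded, it outputs at least $(3-o(1))z(T)$ phrases on $T$.
\end{proof}

\section{Random access}
We use the word RAM with words of $\Theta(\log n)$ bits, and assume that a letter fits in a word.
A measure $\mu$ \emph{admits access} if every text has a data structure of $O(\mu(T))$ words that returns any $T[x]$ in $\log^{O(1)}n$ time.
This is not known for any of $r$, $v$, $b$ and $z$.
Since $r$ can be much larger than $b$, the problem for $r$ might appear easier than the one for $b$.

\begin{theorem}\label{thm:access}
The following statements are equivalent, and each implies that $z$ admits access.
\begin{enumerate}
\item $b$ admits access.
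\item $v$ admits access.
\item $r$ admits access.
\item $r$ admits access on texts over the alphabet $\$<\mathtt0<\mathtt1<\mathtt2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $b\le v\le2r$ and $b\le z$, we only have to show that the last statement implies the first.
Let $S$ be the refinement from Theorem~\ref{thm:main}(a), with letters $0<1<\dots<m-1$, where $m\le3b(T)$ and $0$ is the terminator.
Encode its letters by
\[
h(0)=\mathtt2\$,\qquad h(i)=\mathtt2\,\mathtt0^{m-i}\,\mathtt1^{i}\quad(1\le i<m).
\]
This code is prefix-free and preserves the order.
Hence the suffixes of $h(S)$ that start with $\mathtt2$ are ordered as the suffixes of $S$.
We claim that $r(h(S))=O(m)$, and consider the suffixes by their first letter.
\begin{itemize}
\item All suffixes starting with $\mathtt2$, except one, are preceded by $\mathtt1$.
\item A suffix starting with $\mathtt0$ is preceded by $\mathtt0$ unless it has a prefix $\mathtt0^{m-i}\mathtt1^i\mathtt2$, in which case it is preceded by $\mathtt2$.
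For each $i$, these exceptions are consecutive in sorted order.
\item The suffixes with prefix $\mathtt1^i\mathtt2$ are consecutive, and they are ordered by the suffix of $S$ encoded after $\mathtt1^i$.
Such a suffix is preceded by $\mathtt0$ if that suffix of $S$ is preceded by $i$, and by $\mathtt1$ otherwise.
The former are consecutive, because $i$ forms one run in the BWT of $S$.
\end{itemize}
This proves the claim.

Build the assumed structure on $h(S)$, whose length is at most $n(n+1)$, and store the table of $\pi$.
This takes $O(m)$ words.
All codewords except the last have length $m+1$.
We can therefore find $S[x]$ by a binary search in the $x$-th codeword, using $O(\log n)$ accesses, and return $\pi(S[x])$.
\end{proof}

Known results on the BWT transfer in the same way.
As an example, we obtain optimal-time extraction from marked positions, a problem studied for grammars in~\cite{CGW16}, within the space of any scheme.

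\begin{corollary}
For any $k$ marked positions of $T$, a data structure of $O(b(T)+k)$ words returns the $\ell$ letters starting or ending at a given mark in $O(\ell)$ time.
\end{corollary}
\begin{proof}
Nishimoto and Tabei~\cite{NT21} store any permutation that translates each of $m$ intervals in $O(m)$ words.
They subdivide the intervals into $O(m)$ pieces.
Given a point and its piece, their structure returns the image and its piece in constant time.
Apply this to $\Psi$ and $\Psi^{-1}$, which have $m\le3b(T)$ intervals.
The piece containing the rank of $x$ determines $T[x]$ in the first structure and $T[x-1]$ in the second.
It remains to store the rank of each mark and its piece in both structures.
\end{proof}

\section{Lower bounds for orderings}
We finally show that reordering alone cannot replace splitting.
Following Navarro et al.~\cite{NOP21}, call a linear order $\prec$ on the positions of $T$ \emph{extensible} if, for all $x\ne y$ with $T[x]=T[y]$,
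\[
x\prec y\iff x+1\prec y+1.
\]
A scheme \emph{respects} $\prec$ if every parent precedes its child.
LZ77 respects the left-to-right order, and lex-parse respects the suffix order.
These orders are extensible, whatever the alphabet ordering.

\begin{theorem}\label{thm:lower}
There are binary texts $T$ of arbitrarily large length $n$ with $\rho(T)\le7$, and hence $b(T)\le14$, such that every scheme for $T$ that respects an extensible order has $\Omega(\log n)$ phrases.
\end{theorem}

This is tight, since $z=O(b\log n)$~\cite{NOP21}.

Let $\alpha=\sqrt2$ and $y_i=i\alpha+1/3$, and let $\|y\|$ be the distance from $y$ to the nearest integer.
We use two standard consequences of $\alpha$ being a quadratic irrational.
\begin{enumerate}
\item[(F1)] $\|j\alpha\|\ge1/(3j)$ for every integer $j\ge1$.
\item[(F2)] For some integer constant $c\ge1$, any $M$ consecutive terms of $(y_i)$ meet every open arc of length $c/M$ on the circle $\mathbb R/2\mathbb Z$.
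\end{enumerate}
For a large $M$, use (F2) to choose $n\in(M,2M]$ with $\|y_n-2/3\|\le c/M$.
Define
\[
T[i]=\lfloor y_i\rfloor\bmod2\quad(1\le i<n),\qquad T[n]=\$.
\]

\begin{lemma}\label{lem:rotation}
$\rho(T)\le7$.
\end{lemma}
\begin{proof}
Put $n$ first and arrange the other positions by $y_i\bmod2$.
Let $x$ be neither first nor last, and let $x'=\nx(x)$.
Rotating the arc from $y_x$ to $y_{x'}$ by $\alpha$ gives the arc from $y_{x+1}$ to $y_{x'+1}$.
Hence $x$ is regular unless $T[x]\ne T[x']$, or $x=n-1$, or $x'=n-1$, or the rotated arc contains $y_1$, or it contains $0$.
Each of these five events occurs for at most one $x$.
There are thus at most seven breaks, and Lemma~\ref{lem:runs} applies.
\end{proof}

Fix an extensible order $\prec$ and a scheme that respects it.

\begin{lemma}\label{lem:anchor}
Some position $q<n$ is the $\prec$-least position carrying its letter and satisfies $\|y_q\|>1/5$.
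\end{lemma}
\begin{proof}
Let $p$ be the least of all positions.
If $p>1$, then $p-1$ is the least position carrying its letter, by extensibility.
If $1<p<n$, then one of $p-1$ and $p$ works, because $\|\alpha\|>2/5$.
If $p=1$, take $q=1$, for which $\|y_1\|>1/4$.
If $p=n$, take $q=n-1$, for which $\|y_{n-1}\|\ge\|2/3-\alpha\|-c/M>1/5$ when $M$ is large.
\end{proof}

Let $A=300c$.
Call $L=(A+2)^j$, for an integer $j\ge0$, a \emph{scale} if $AL\le M$ and neither $q$ nor $n-q$ lies in $(L,(A+1)L]$.
The latter condition excludes at most two values of $j$, so there are $\Omega(\log n)$ scales.
The right and left \emph{windows} of $L$ are the integer intervals
\[
(q+L,\;q+(A+1)L]\qquad\text{and}\qquad[q-(A+1)L,\;q-L).
\]

\begin{lemma}\label{lem:window}
For every scale $L$, one of its windows lies in $[1..n-1]$ and is not contained in a single phrase.
\end{lemma}
\begin{proof}
Suppose that both windows fail, and put $\varepsilon=c/(AL)=1/(300L)$, so that $c/M\le\varepsilon$.
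Call an index $i$ \emph{special} if $y_i$ is within $2\varepsilon$ of a multiple of $1/3$.

We first find a special index $i\in[q..q+L]$ such that $i=q$ implies $\|y_q-1/3\|\le2\varepsilon$.
If the right window does not lie in $[1..n-1]$, then $n-q\le L$ by the definition of a scale, and we take $i=n$.
Otherwise the window lies in one copy phrase.
Then there is a $d$ with $T[x+d]=T[x]$ and $x+d\prec x$ for all $x$ in the window.
Let $\eta\in(-1,1]$ be congruent to $d\alpha$ modulo $2$.
Adding $\eta$ changes the parity of the integer part on an arc of length $|\eta|$.
The window has $AL$ positions, so (F2) gives $|\eta|\le\varepsilon$.

Extend this match to the left, one position at a time.
If it extended through $q$, extensibility would give $q+d\prec q$ with $T[q+d]=T[q]$, contrary to Lemma~\ref{lem:anchor}.
It therefore stops at some $i\in[q..q+L]$, for one of two reasons.
Either $i+d=0$, and then $\|y_i-1/3\|\le\varepsilon$.
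Or $T[i+d]\ne T[i]$, and then $\|y_i\|\le\varepsilon$, which excludes $i=q$.
In both cases $i$ is as required.

The left window similarly yields a special index $i'\in[q-L..q]$ such that $i'=q$ implies $\|y_q-2/3\|\le2\varepsilon$.
Indeed, if that window does not lie in $[1..n-1]$, then $q\le L$ and we take $i'=0$.
Otherwise we extend its match, with shift $d'$ say, to the right.
The extension stops at some $i'\le q$.
Either $i'+d'=n$, and then $\|y_{i'}-2/3\|\le2\varepsilon$, or two binary letters differ, and then $\|y_{i'}\|\le\varepsilon$.

The indices $i$ and $i'$ cannot both equal $q$, so $1\le i-i'\le2L$.
Since both are special,
\[
\|3(i-i')\alpha\|\le12\varepsilon=\frac1{25L}<\frac1{18L}\le\frac1{9(i-i')},
\]
which contradicts (F1).
\end{proof}

The windows of different scales are disjoint.
By Lemma~\ref{lem:window}, the scheme has a different phrase boundary for each scale.
Together with Lemma~\ref{lem:rotation}, this proves Theorem~\ref{thm:lower}.

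For lex-parse, one copy of each letter is thus too few and three are enough.
The BWT needs many more, so Theorem~\ref{thm:main}(a) has no version with a bounded number of colors.

\begin{observation}
For every constant $a$ there is an $\varepsilon>0$ such that, for all large $n$, some binary text $T$ of length $n$ has no refinement with at most $n^\varepsilon$ letters and at most $a\cdot b(T)$ runs.
\end{observation}
\begin{proof}
Binary texts satisfy $b\le z=O(n/\log n)$~\cite{LZ76}.
Such a refinement would therefore have at most $m=a'n/\log_2n$ runs, for a constant $a'\ge1$ that depends only on $a$.
The run boundaries, the run letters and the map $\pi$ determine $T$.
They can be written in $O(m\log(n/m))+\varepsilon m\log_2n+O(m+n^\varepsilon)$ bits.
For $\varepsilon=1/(2a')$ this is $n/2+o(n)$ bits, too few to distinguish $2^{n-1}$ texts.
\end{proof}

\end{document}
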